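\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\loc}{loc}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Translates of planar Sobolev fields]{Almost Every Translate of a Planar Sobolev Field Is Uniquely Integrable}
\author{Claude}
\date{Autonomous unpublished manuscript}

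\begin{abstract}
Let $f$ be a continuous planar vector field of class $W^{1,2}_{\loc}$, for instance a quasiconformal one. For almost every vector $v$ and almost every angle $\theta$, the fields $f+v$ and $e^{i\theta}f$ have exactly one integral curve through \emph{every} non-critical point. Neither monotonicity nor a bound on the divergence is assumed. We find the exact Orlicz condition on $Df$ for this theorem, and show that no finite Sobolev exponent suffices for translates in dimensions $n\ge4$. The proof rests on a Kakeya maximal inequality for the strips between integral curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Overview}
Let $F\colon\Omega\to\R^n$ be continuous on a domain $\Omega\subset\R^n$. Our subject is the Cauchy problem
\begin{equation}\label{IVP}
\dot x(t)=F\big(x(t)\big),\qquad x(0)=x_0 .
\end{equation}
The zeros of $F$ are called critical points, and we write $\Omega_F=\{F\ne0\}$.

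\begin{definition}
The field $F$ is \emph{uniquely integrable} if, for every $x_0\in\Omega_F$, any two solutions of \eqref{IVP} agree near $t=0$.
\end{definition}

Such a field generates a continuous local flow $\varphi_t(x_0)=x(t)$ in $\Omega_F$, defined on an open set $\mathcal D_F\subset\R\times\Omega_F$; see \cite[Ch.~V]{Ha}.

Lipschitz fields are uniquely integrable, but fields in $W^{1,p}$ with $p<\infty$ need not be. The theory of DiPerna, Lions and Ambrosio \cite{DL,Am} selects one trajectory through almost every point, at the price of a bound on the divergence. Under such a bound Caravenna and Crippa \cite{CC} showed that \eqref{IVP} has only one solution for almost every $x_0$ when $p>n$. This fails for $p<n$ \cite{BCD,Ku}. For divergence-free planar fields much more is known, because trajectories lie in level sets of a Hamiltonian \cite{ABC,Ma}.

Iwaniec, Kovalev and Onninen \cite{IKO} sought uniqueness at \emph{all} non-critical points of a Sobolev field, with no condition on the divergence. They obtained it for $\delta$-monotone fields and for planar reduced quasiconformal fields. For the latter they also proved Lipschitz dependence on the data and constructed an integrating factor. They asked whether every quasiconformal field is uniquely integrable.

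We show that in the plane, Sobolev regularity alone gives uniqueness at all non-critical points, once a null set of constants is discarded. The fields $f+v$, $v\in\C$, will be called the \emph{translates} of $f$, and the fields $e^{i\theta}f$, $\theta\in\R$, its \emph{rotations}.

\begin{theorem}\label{ThU}\textnormal{\textsc{(Uniqueness)}}
Let $f\in W^{1,2}_{\loc}(\Omega,\C)$ be continuous, $\Omega\subset\C$. Then almost every translate and almost every rotation of $f$ is uniquely integrable.
\end{theorem}

The content lies in the order of the quantifiers. If the initial point is fixed first, then an elementary comparison argument gives uniqueness for all but countably many $\theta$, for any continuous $f$. But the bad point may move with the parameter. In Example~\ref{ExCantor} it does so, and uniqueness is lost for almost every small $v$ and $\theta$, although $Df$ is in weak $L^2$.

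With slightly more integrability, the critical points can be included.

\begin{corollary}\label{CorQC}
Let $f\colon\Omega\to\C$ be quasiconformal or, more generally, continuous and of class $W^{1,p}_{\loc}$ for some $p>2$. Then for almost every $v\in\C$ the problem $\dot z=f(z)+v$, $z(0)=z_0$, has exactly one maximal solution for every $z_0\in\Omega$.
\end{corollary}

Translates and rotations of a $K$-quasiconformal field are $K$-quasiconformal. Thus, in the plane, the question of \cite{IKO} has an affirmative answer for almost every member of each such family. We do not decide it for an individual field.

The other two planar theorems of \cite{IKO} also have counterparts in this generality.

\begin{theorem}\label{ThM}\textnormal{\textsc{(Modulus of Continuity)}}
Let $f\in W^{1,p}_{\loc}(\Omega,\C)$ be continuous, $2\le p<\infty$. For almost every translate and almost every rotation $F$ of $f$, the flow satisfies
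\begin{equation}\label{EqMod}
|\varphi_t(z_1)-\varphi_t(z_2)|\le|z_1-z_2|\,\exp\Big[o\Big(\log^{1/p}\frac1{|z_1-z_2|}\Big)\Big]
\end{equation}
as $|z_1-z_2|\to0$, uniformly on compact subsets of $\mathcal D_F$. In particular, $\varphi_t$ and its inverse are locally H\"older continuous with every exponent less than $1$.
\end{theorem}

\begin{theorem}\label{ThF}\textnormal{\textsc{(Integrating Factor)}}
Let $f\in W^{1,2}_{\loc}(\Omega,\C)$ be continuous. For almost every translate and almost every rotation $F$ of $f$, each point of $\Omega_F$ has a neighborhood in which
\[
iF=\lambda\,\nabla\Theta,\qquad 0<\lambda<\infty\quad\text{a.e.},
\]
where $\Theta\in W^{1,1}$ is continuous and constant on integral curves. Moreover, each map $\varphi_t$ takes null sets to null sets.
\end{theorem}

The integrability needed for uniqueness can be determined exactly.

\begin{theorem}\label{ThO}\textnormal{\textsc{(Sharp Condition)}}
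Let $P\colon[1,\infty)\to(0,\infty)$ be continuous, with $t^{-2}P(t)$ nonincreasing and $t^{-q}P(t)$ nondecreasing for some $q>1$. The conclusion of Theorem~\ref{ThU} holds for all continuous $f\in W^{1,1}_{\loc}$ with $P(1+|Df|)\in L^1_{\loc}$ if and only if
\begin{equation}\label{EqDiv}
\int_1^\infty\frac{P(t)}{t^3}\,dt=\infty .
\end{equation}
\end{theorem}

The same integral governs the theory of planar mappings of finite distortion \cite{KKMOZ}.

Theorem~\ref{ThU} is a low-dimensional phenomenon. For each $n\ge4$, Example~\ref{ExFour} gives a field in $\bigcap_{p<\infty}W^{1,p}_{\loc}(\R^n,\R^n)$ such that no translate $f+v$ with $|v|<1$ is uniquely integrable. The statement with the quantifiers reversed does hold in all dimensions.

\begin{theorem}\label{ThN}
Let $\Omega\subset\R^n$, and let $f\colon\Omega\to\R^n$ be quasiconformal or, more generally, continuous and of class $W^{1,p}_{\loc}$ for some $p>n$. Then for every $x_0\in\Omega$ and almost every $v\in\R^n$, the problem $\dot x=f(x)+v$, $x(0)=x_0$, has a unique local solution.
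\end{theorem}

Here is the idea behind Theorem~\ref{ThU}. If two integral curves meet, then $|Df|$ has a large average over the thin strip between them. Strips that belong to different values of the parameter point in different directions. So a set of bad parameters of positive measure forces $|Df|$ to be large on a curved Besicovitch set. We rule this out by adapting C\'ordoba's $L^2$ argument \cite{Co}. The obstacle is that our curves are only $C^1$, and their directions can oscillate far more than the eccentricity of a strip. However, two curves need to be compared only where they are close. There the error is controlled by the very average of $|Df|$ that we wish to estimate, and a stopping time closes the argument. The one-sided crossing of curves with different parameters is classical; it underlies Duff's rotated vector fields \cite{Du}.

Uniqueness is known to be generic in other senses. Orlicz \cite{Or} proved that it holds for a residual set of continuous fields. Adding a Brownian or a similarly irregular path restores it \cite{Da,CG}. Colombo, Hess-Childs and Rowan \cite{CHR} recently obtained uniqueness away from the critical set for certain random H\"older fields. In our theorems the field is arbitrary within its Sobolev class, and the perturbation is a single constant.

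One dimension is left undecided.

\begin{question}
Is almost every translate of a field in $W^{1,p}_{\loc}(\R^3,\R^3)$ uniquely integrable, provided that $p<\infty$ is large enough?
\end{question}

Our argument tolerates only a logarithmic loss in the Kakeya inequality. The three-dimensional estimates of \cite{WZ,OA} concern straight $\delta$-tubes and lose a factor $\delta^{-\epsilon}$.

\section{Background}
We write $|E|$ for Lebesgue outer measure, which is continuous along increasing unions. For the basic theory of ODEs we refer to \cite{Ha}. Quasiconformal maps in $\R^n$ belong to $W^{1,p}_{\loc}$ for some $p>n$ \cite{Ge}. Continuous maps in $W^{1,p}_{\loc}(\Omega,\R^n)$, $p>n$, are differentiable almost everywhere, and they take null sets to null sets \cite{MM}.

\subsection{Ordered families}
Let $I,Y,S$ be compact intervals with $|I|,|S|\le1$. We consider the scalar equations
\begin{equation}\label{EqScalar}
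y'=G(x,y,s),\qquad x\in I,\quad s\in S .
\end{equation}
They form an \emph{ordered family with majorant $h$} if the following conditions hold.
\begin{itemize}
\item[(i)] $G$ and $\partial_sG$ are continuous on $I\times\R\times S$, and $\partial_sG\ge1$.
\item[(ii)] The function $h\ge0$ is integrable on $I\times\R$ and vanishes outside $I\times Y$. For almost every $x\in I$,
\[
|G(x,y_2,s)-G(x,y_1,s)|\le\int_{y_1}^{y_2}h(x,y)\,dy\qquad\text{for all }y_1<y_2,\ s\in S .
\]
\end{itemize}
Then $G$ is independent of $y$ on either side of $Y$. Hence it is bounded, and every solution extends to all of $I$. A solution of \eqref{EqScalar} is called an \emph{$s$-solution}.

\subsection{Strips}
An \emph{$s$-strip} is a set
\[
T=\{(x,y)\colon x\in J,\ y^-(x)\le y\le y^+(x)\},
\]
where $J\subset I$ is a compact interval and $y^\pm$ are $s$-solutions with $y^-<y^+$ on $J$. Its width is the function $d=y^+-y^-$. We set
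\[
w_T=\frac{\one_T}{d},\qquad H(x)=\frac1{d(x)}\int_{y^-(x)}^{y^+(x)}h(x,y)\,dy,
\]
\[
N(T)=\iint h\,w_T=\int_JH,\qquad L(T)=\log\frac1{\min_Jd}.
\]
By (ii) we have $|(\log d)'|\le H$ almost everywhere. Consequently,
\begin{equation}\label{EqWidth}
e^{-L(T)}\le d\le e^{N(T)-L(T)}\quad\text{on }J .
\end{equation}
The strip is \emph{admissible} if $L(T)\ge4$ and $N(T)\le L(T)/2$. To \emph{shorten} $T$ means to shrink $J$ towards a point where $d$ is minimal. This keeps $L(T)$ fixed and decreases $N(T)$ continuously to zero.

\subsection{Boxes}\label{SecBox}
Let $f\in W^{1,1}_{\loc}(\Omega,\C)$ be continuous. Suppose that $f+v_0$, or $e^{i\theta_0}f$, does not vanish at $z_0$. Rotate the coordinates $z=x+iy$ so that its value at $z_0$ is positive. Consider the nearby fields
\[
F=f+v_0+r+is,\qquad\text{respectively}\qquad F=e^{i(\theta_0+s)}f ,
\]
with $r$ and $s$ real and small. On a small rectangle $Q=I\times Y$ centered at $z_0$, which we call a \emph{box}, $\re F$ is bounded below by a positive constant. Extend $F$ from $Q$ to $I\times\R$ continuously, making it independent of $y$ on either side of $Y$. The integral curves of $F$ are then the graphs of the solutions of \eqref{EqScalar} with $G=\im F/\re F$, and they are traversed according to $dt=dx/\re F$.

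We have $\partial_sG=1/\re F$, respectively $\partial_sG=1+G^2$. Thus (i) holds after rescaling $s$ and shrinking its range. Since $f$ is absolutely continuous on almost every vertical segment, (ii) holds with
\[
h=C\,|Df|\,\one_Q ,
\]
where $C$ is independent of $r$ and $s$. We take $C$ so large that (ii) also holds with $1/\re F$ in place of $G$.

Countably many such neighborhoods cover the open set of all pairs $(z_0,v_0)$, or $(z_0,\theta_0)$, under consideration. Together with Fubini's theorem this gives the following principle.

\begin{lemma}\label{LeBox}
Suppose that in each box a property of equation \eqref{EqScalar} holds for almost every $s$. For translates, suppose that this is so for each $r$, and that the exceptional pairs $(r,s)$ form a Borel set. Then, for almost every translate and almost every rotation $F$, the set $\Omega_F$ is covered by interiors of boxes in which the property holds.
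\end{lemma}

\section{Crossing a strip}
Fix an ordered family. A straight line crosses a straight strip of width $d$, at a small angle $\sigma$, in time about $d/\sigma$. Our strips obey this law in an integrated sense.

\begin{lemma}\label{LeCross}\textnormal{\textsc{(Crossing Lemma)}}
Let $T$ be an admissible $s$-strip. There is a nonincreasing function $k_T\colon(0,1]\to[0,\infty)$ with
\begin{equation}\label{EqK}
\int_0^1k_T(\sigma)\,d\sigma\le6L(T)
\end{equation}
such that every $s'$-solution $u$ with $s'\ne s$ satisfies
\[
\int_Iw_T\big(x,u(x)\big)\,dx\le k_T(|s'-s|).
\]
\end{lemma}

\begin{proof}
Put $L=L(T)$ and $\sigma=|s'-s|$. We assume $s'>s$, the other case being symmetric. By (i), the functions $u-y^\pm$ have positive derivative wherever they vanish. Hence
\[
J_u=\{x\in J\colon y^-(x)\le u(x)\le y^+(x)\}
\]
is an interval, possibly empty. On $J_u$ consider the relative height $\vartheta=(u-y^-)/d\in[0,1]$. By (i) and (ii), almost everywhere on $J_u$,
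\begin{align*}
d\cdot\vartheta'&=G(x,u,s')-(1-\vartheta)\,G(x,y^-,s)-\vartheta\, G(x,y^+,s)\\
&\ge\sigma+(1-\vartheta)\big[G(x,u,s)-G(x,y^-,s)\big]+\vartheta\big[G(x,u,s)-G(x,y^+,s)\big]\\
&\ge\sigma-d\cdot H .
\end{align*}
Dividing by $d$ and integrating, we obtain
\begin{equation}\label{EqSub}
\sigma\int_A\frac{dx}{d(x)}\le1+\int_AH\qquad\text{for every interval }A\subset J_u .
\end{equation}

Partition $J$ into at most $N(T)+1$ consecutive intervals $A_j$ with $\int_{A_j}H\le1$, and put $a_j=\int_{A_j}dx/d(x)$. This partition does not depend on $u$ or $s'$. Note that $\sum a_j\le e^L$.

If $A_j\subset J_u$, then $\sigma a_j\le2$ by \eqref{EqSub}. At most two other intervals $A_j$ meet $J_u$ in a set of positive length. By \eqref{EqSub} again, each of them contributes at most $2/\sigma$ to $\int_{J_u}dx/d(x)$. Therefore
\[
\int_{J_u}\frac{dx}{d(x)}\le k_T(\sigma):=\min\Big\{e^L,\frac4\sigma\Big\}+\sum_ja_j\one_{\{\sigma a_j\le2\}} .
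\]
The integral of the first term over $(0,1)$ is $4+4\log(e^L/4)\le4L$. Each term of the sum has integral at most $2$. Thus $\int_0^1k_T\le4L+2(L/2+1)\le6L$.
\end{proof}

\section{A Kakeya inequality for strips}
For a nonnegative function $\psi\in L^2(I\times\R)$ define
\[
\mathcal K\psi(s)=\sup_T\frac1{\sqrt{L(T)}}\iint\psi\,w_T .
\]
The supremum runs over all admissible $s$-strips, of all widths.

\begin{theorem}\label{ThK}\textnormal{\textsc{(Maximal Inequality)}}
For every ordered family and every $\lambda>0$,
\[
\big|\{s\in S\colon\mathcal K\psi(s)>\lambda\}\big|\le\frac{140}{\lambda^2}\iint\psi^2 .
\]
\end{theorem}

When $G=s$ and $h=0$, the strips are parallelograms and this is a weak-type form of C\'ordoba's inequality. It is essential that the constant does not depend on $G$ or $h$.

\begin{proof}
Fix $\Lambda\ge4$. Let $E$ be the set of $s$ that have an admissible strip with $L(T)\le\Lambda$ and $\iint\psi w_T>\lambda\sqrt{L(T)}$. It suffices to estimate $|E|$ and let $\Lambda\to\infty$.

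Put $\eta=e^{-\Lambda}$ and take a maximal $\eta$-separated set $\{s_1,\dots,s_m\}\subset E$, so that $|E|\le2m\eta$. Choose corresponding strips $T_i$, and denote their data by $d_i,w_i,L_i,k_i$. The function $W=\sum_iL_i^{-1/2}w_i$ satisfies
\begin{equation}\label{EqDual}
m\lambda\le\iint\psi W\le\|\psi\|_2\|W\|_2 .
\end{equation}
For $i\ne j$, let $X_{ij}$ be the set of $x$ at which both strips are defined and $d_j(x)\le d_i(x)$. Since $\iint w_i^2\le e^{L_i}\le1/\eta$, we have
\begin{equation}\label{EqW}
\|W\|_2^2\le\frac m\eta+2\sum_i\sum_{j\ne i}\frac1{\sqrt{L_iL_j}}\int_{X_{ij}}\int_\R w_iw_j\,dy\,dx .
\end{equation}

Let $x\in X_{ij}$. The inner integral is at most $1/d_i(x)$, and it vanishes unless the vertical sections of $T_i$ and $T_j$ meet. If they meet, then an endpoint of the shorter section, that of $T_j$, lies in $T_i$. Applying Lemma~\ref{LeCross} to the two solutions that bound $T_j$, we get
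\[
\int_{X_{ij}}\int_\R w_iw_j\,dy\,dx\le2k_i(|s_i-s_j|).
\]
Furthermore, if $X_{ij}$ is nonempty, then \eqref{EqWidth} gives $e^{-L_j}\le e^{-L_i/2}$, so $L_j\ge L_i/2$. Finally, since $k_i$ is nonincreasing and the parameters are $\eta$-separated, \eqref{EqK} yields
\[
\sum_{j\ne i}k_i(|s_i-s_j|)\le\frac2\eta\int_0^1k_i\le\frac{12L_i}\eta .
\]
Substituting into \eqref{EqW}, we find $\|W\|_2^2\le(1+48\sqrt2)\,m/\eta\le70\,m/\eta$. Now \eqref{EqDual} gives $m\eta\le70\lambda^{-2}\|\psi\|_2^2$.
\end{proof}

\section{Uniqueness, proof of Theorems \ref{ThU} and \ref{ThO}}
Set $\mathcal A_h(R)=\iint\min\{h^2,Rh\}$.

\begin{proposition}\label{PrU}
Suppose that the majorant of an ordered family satisfies
\begin{equation}\label{EqA}
\liminf_{R\to\infty}\frac{\mathcal A_h(R)}{\log R}=0,
\end{equation}
as is the case when $h\in L^2$. Then, for almost every $s$, exactly one $s$-solution passes through each point of $I\times\R$.
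\end{proposition}

\begin{proof}
Suppose that uniqueness fails for $s$. Then there are two $s$-solutions and a compact interval on which their difference $d$ is positive, except at one endpoint, where it vanishes. Let $d_1$ be its value at the other endpoint. Given a large $L$, start from this other endpoint and stop when $d$ first equals $e^{-L}$. We obtain a strip with $L(T)=L$. By \eqref{EqWidth} it has $N(T)\ge L+\log d_1\ge L/2$. Shorten it so that $N(T)=L/2$.

Thus each bad parameter lies in one of the sets
\[
B_j=\{s\colon\text{for every $L\ge j$ there is an $s$-strip with $L(T)=L$, $N(T)=L/2$}\},
\]
$j=4,5,\dots$. We show that $|B_j|=0$.

Let $R=e^{2L}$ tend to infinity along a sequence that realizes \eqref{EqA}. We may assume that $L\ge j$ and $\mathcal A_h(R)\le\log R$. For a strip as in the definition of $B_j$,
\[
\iint_{\{h>R\}}h\,w_T\le\frac{e^L\mathcal A_h(R)}R\le2Le^{-L}<\frac L4 .
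\]
Hence the function $\psi=h\one_{\{h\le R\}}$ satisfies $\mathcal K\psi>\sqrt L/4$ on $B_j$. By Theorem~\ref{ThK},
\[
|B_j|\le\frac{140\cdot16}L\iint\psi^2\le4480\,\frac{\mathcal A_h(R)}{\log R}\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThU}]
Apply Proposition~\ref{PrU} in each box. The exceptional pairs $(r,s)$ form a Borel set. Indeed, by the Arzel\`a--Ascoli theorem, the set of pairs for which two solutions meet at one point and differ by at least $1/j$ at another is closed. Uniqueness for \eqref{EqScalar} determines the integral curve as a graph, and $dt=dx/\re F$ determines its parametrization. Lemma~\ref{LeBox} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorQC}]
The set where $f$ is not differentiable is null, and so is its image. Hence, for almost every $v$, the field $F=f+v$ is differentiable at each of its zeros $z_0$. Near such a point $|F(z)|\le C|z-z_0|$. By Gronwall's inequality, the only solution that passes through $z_0$ is the constant one. Theorem~\ref{ThU} covers all other points.
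\end{proof}

\begin{proof}[Proof of Theorem \ref{ThO}]
Assume \eqref{EqDiv}. Condition \eqref{EqA} is preserved when $h$ is decreased or multiplied by a constant. So it is enough to verify it for $h=(1+|Df|)\one_Q$; the proof of Theorem~\ref{ThU} then applies unchanged.

Put $\kappa(t)=t^{-2}P(t)$. If $\kappa$ has a positive limit at infinity, then $h\in L^2$. Otherwise there is a finite measure $\nu$ on $(1,\infty)$ with $\nu((t,\infty))=\kappa(t)$, and
\[
\int\log R\,d\nu(R)=\int_1^\infty\frac{\kappa(t)}t\,dt=\infty .
\]
For $1\le t\le u$ we have $\kappa(t)\le t^{q-2}u^{-q}P(u)$. Therefore
\[
\int\min\{u^2,Ru\}\,d\nu(R)=u\Big(\kappa(1)+\int_1^u\kappa(t)\,dt\Big)\le\frac q{q-1}P(u).
\]
It follows that $\int\mathcal A_h\,d\nu<\infty$. This excludes a bound $\mathcal A_h(R)\ge c\log R$ for all large $R$ with $c>0$, and proves \eqref{EqA}.

Conversely, if the integral in \eqref{EqDiv} converges, then $\sum_j4^{-j}P(2^{j+1})<\infty$. Hence $P(1+|Df|)$ is locally integrable whenever $Df$ is locally in weak $L^2$. The field of Example~\ref{ExCantor} is then a counterexample, both for translates and for rotations.
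\end{proof}

\section{Modulus of continuity, proof of Theorem \ref{ThM}}
\begin{proposition}\label{PrM}
Suppose that the majorant $h$ is in $L^p$, $2\le p<\infty$. Then, for almost every $s$, we have $N(T)=o\big(L(T)^{1/p}\big)$ as $L(T)\to\infty$, uniformly over all $s$-strips.
\end{proposition}

\begin{proof}
Fix $0<\epsilon<1$. Let $B$ be the set of $s$ that have strips with arbitrarily large $L=L(T)$ and with $N=N(T)\ge\epsilon L^{1/p}$. We must show that $|B|=0$. After shortening, $N=\epsilon L^{1/p}$, and the strips are admissible once $L\ge4$.

Given $M>0$, put $\psi=h^{p/2}\one_{\{h>M\}}$. For $s\in B$ choose such a strip with $N\ge2M$. Since $\iint w_T\le1$,
\[
\frac N2\le\iint_{\{h>N/2\}}h\,w_T\le\Big(\frac N2\Big)^{1-p/2}\iint\psi\,w_T .
\]
Thus $\mathcal K\psi\ge(\epsilon/2)^{p/2}$ on $B$. Theorem~\ref{ThK} gives $|B|\le140\,(2/\epsilon)^p\iint_{\{h>M\}}h^p$, which tends to zero as $M\to\infty$.
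\end{proof}

\begin{proof}[Proof of Theorem \ref{ThM}]
In a box, the pairs $(r,s)$ that have a strip with $j\le L\le j+1$ and $N\ge\epsilon L^{1/p}$ form a closed set. This follows from the Arzel\`a--Ascoli theorem and dominated convergence. So the exceptional set in Proposition~\ref{PrM} is Borel. By Lemma~\ref{LeBox}, we may assume that $\Omega_F$ is covered by boxes in which the conclusions of Propositions \ref{PrU} and~\ref{PrM} hold.

Estimate \eqref{EqMod} absorbs constant factors and is preserved under a bounded number of compositions. By compactness, it suffices to prove it for short times within the interior of one box.

Let $\rho=|z_1-z_2|$ be small. Move $z_2$ along its trajectory until $\re z_2=\re z_1$. This takes time $O(\rho)$, and so changes $z_2$ and $\varphi_t(z_2)$ by $O(\rho)$. Let $d_0=O(\rho)$ be the new distance between the points; we may assume $d_0>0$. The two solutions of \eqref{EqScalar} through these points bound a strip $T$ over $I$ with $L\ge\log(1/d_0)$. Hence $N=o(L^{1/p})$. By \eqref{EqWidth}, $d_0\le e^{N-L}\le e^{-L/2}$, and therefore
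\[
N=o\big(\log^{1/p}(1/d_0)\big).
\]
The width of $T$ is at most $e^Nd_0$. The times $\int dx/\re F$ that the two trajectories need to reach a given abscissa differ by at most $\iint_Th\le Ne^Nd_0$. Since $F$ is bounded, the original points satisfy
\[
|\varphi_t(z_1)-\varphi_t(z_2)|\le C\rho+C(1+N)e^Nd_0\le C\rho+Ce^{2N}d_0 .
\]
This proves \eqref{EqMod}, because $a\mapsto a\exp(\epsilon\log^{1/p}(1/a))$ is increasing near $0$ for each $\epsilon>0$.
\end{proof}

\section{Absolute continuity of the flow, proof of Theorem \ref{ThF}}
Consider an ordered family with $h\in L^2$. Let $G_k$ and $h_k$ be the mollifications of $G$ and $h$ in the variable $y$, at scale $1/k$. Then $G_k\to G$ uniformly, $\partial_sG_k\ge1$, and $\|h_k\|_2\le\|h\|_2$. For almost every $x$ we have $|\partial_yG_k|\le h_k$ for all $y$ and $s$. Let $y_k(x;\xi,\eta,s)$ be the solution of $y'=G_k(x,y,s)$ through $(\xi,\eta)$, and put
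\[
D_k(\xi,\eta,s)=\int_I\big|\partial_yG_k\big(x,y_k(x;\xi,\eta,s),s\big)\big|\,dx .
\]
The next estimate takes the place of a bound on the divergence.

\begin{lemma}\label{LeD}
We have $\int_S\int_\R D_k(\xi,\eta,s)\,d\eta\,ds\le C$, with $C$ independent of $k$ and of $\xi\in I$.
\end{lemma}

\begin{proof}
Let $b$ be the right endpoint of $I$, and let $D_k^+$ be the part of the integral over $[\xi,b]$. The other part is treated in the same way after reversing the signs of $x$ and $s$.

Fix $a\in\R$ and set
\[
u(x,s)=y_k(x;\xi,a+s,s),\qquad Z=\partial_su,\qquad V=|\partial_yG_k(x,u,s)| .
\]
Then $Z(\xi)=1$ and $Z'=\partial_sG_k+Z\,\partial_yG_k\ge1-VZ$. Thus $Z>0$ on $[\xi,b]$, and
\[
\int_\xi^b\frac{dx}Z\le\log Z(b)+\int_\xi^bV\,dx .
\]
We combine this with the inequality $2V\le V^2Z+1/Z$ to obtain
\[
\int_\xi^bV\,dx\le\int_\xi^bV^2Z\,dx+Z(b).
\]
Now integrate over $S$ and substitute $y=u(x,s)$, $dy=Z\,ds$. This gives
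\[
\int_SD_k^+(\xi,a+s,s)\,ds\le\|h\|_2^2+1+2\sup|G| .
\]
The left side vanishes for $a$ outside a fixed bounded interval, because the solutions then miss the support of $h_k$. Integration in $a$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThF}]
We work in a box. Let $x_0$ be the midpoint of $I$, and set
\[
\Theta_k(x,y)=y_k(x_0;x,y,s),\qquad\Psi_k(x,\eta)=y_k(x;x_0,\eta,s).
\]
For fixed $x$ these are mutually inverse increasing diffeomorphisms of $\R$. The variational equation gives
\[
|\log\partial_y\Theta_k(x,y)|\le D_k(x,y,s),\qquad|\log\partial_\eta\Psi_k(x,\eta)|\le D_k(x_0,\eta,s).
\]
By a change of variables,
\begin{align*}
\mathcal E_k(s)&:=\iint\partial_y\Theta_k\,|\log\partial_y\Theta_k|\,dy\,dx+\iint\partial_\eta\Psi_k\,|\log\partial_\eta\Psi_k|\,d\eta\,dx\\
&\phantom{:}=\iint|\log\partial_\eta\Psi_k|\,d\eta\,dx+\iint|\log\partial_y\Theta_k|\,dy\,dx .
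\end{align*}
Lemma~\ref{LeD} and Fatou's lemma show that $\liminf_k\mathcal E_k(s)<\infty$ for almost every $s$. This is a Borel condition on $(r,s)$. By Lemma~\ref{LeBox} we may assume that it holds, and that the $s$-solutions are unique.

Uniqueness implies that $\Theta_k$ and $\Psi_k$ converge locally uniformly to the analogous maps $\Theta$ and $\Psi$ for equation \eqref{EqScalar}. Along a subsequence on which $\mathcal E_k$ is bounded, the derivatives $\partial_y\Theta_k$ and $\partial_\eta\Psi_k$ are locally equi-integrable. Also, $\partial_x\Theta_k=-G_k\,\partial_y\Theta_k$, and $\partial_x\Psi_k$ is bounded. Hence
\[
\Theta,\Psi\in W^{1,1}_{\loc},\qquad\partial_x\Theta=-G\,\partial_y\Theta .
\]
For almost every $x$, the mutually inverse increasing functions $\Theta(x,\cdot)$ and $\Psi(x,\cdot)$ are both locally absolutely continuous. In particular, $\partial_y\Theta>0$ almost everywhere, and
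\[
iF=(\re F)\,(-G,1)=\frac{\re F}{\partial_y\Theta}\,\nabla\Theta .
\]

By Fubini's theorem, the homeomorphism $(x,y)\mapsto(x,\eta)=(x,\Theta(x,y))$ and its inverse preserve null sets. The same is true of $(x,\eta)\mapsto(\tau,\eta)$, where
\[
\tau=\int_{x_0}^x\frac{d\xi}{\re F(\xi+i\Psi(\xi,\eta))},
\]
because $\tau$ is bi-Lipschitz in $x$ for each $\eta$. In the coordinates $(\tau,\eta)$ the flow is a translation. So it preserves null sets within a box. Every $\varphi_t$ is locally a finite composition of such maps.
\end{proof}

\section{A fixed initial point in $\R^n$, proof of Theorem \ref{ThN}}
\begin{proof}
The statement is local, so we may assume that $f\in W^{1,p}(\R^n,\R^n)$ has compact support, with $n<p<\infty$. It suffices to consider $t\ge0$.

Following \cite{CC}, we use a one-sided Lipschitz estimate. Fix $n<q<p$ and let $g=C(\mathcal M|Df|^q)^{1/q}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Then $g\in L^p$ is lower semicontinuous, and for suitable $C$ Morrey's inequality gives
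\[
|f(x)-f(y)|\le g(x)\,|x-y|\qquad\text{for all }x\ne y .
\]
The mollifications $f_k$ and $g_k$ satisfy the same inequality. Let $x_k(t,v)$ solve $\dot x=f_k(x)+v$, $x(0)=x_0$, and put
\[
E_t^k=\Big\{v\in\R^n\colon\int_0^tg_k\big(x_k(r,v)\big)\,dr\le\frac14\Big\}.
\]
For $v\in E^k_t$ and any $v'$, the difference $e(r)=x_k(r,v')-x_k(r,v)$ satisfies
\[
|e(r)-r(v'-v)|\le\tfrac14\max_{[0,t]}|e|,\qquad0\le r\le t .
\]
Hence $\max_{[0,t]}|e|\le\frac43t|v'-v|$ and $|e(t)|\ge\frac23t|v'-v|$. Thus the restriction of $x_k(t,\cdot)$ to $E_t^k$ has a $\frac3{2t}$-Lipschitz inverse, and
\[
\big\|g_k(x_k(t,\cdot))\big\|_{L^p(E^k_t)}\le\Big(\frac3{2t}\Big)^{n/p}\|g\|_p .
\]
If $v\notin E^k_\tau$, then $\int_0^\tau\one_{E^k_t}(v)\,g_k(x_k(t,v))\,dt\ge\frac14$. Minkowski's inequality therefore gives
\[
|\R^n\setminus E^k_\tau|\le C\,\tau^{p-n}\|g\|_p^p .
\]

By Fatou's lemma, the same bound holds for the set of $v$ that belong to only finitely many of the sets $E^k_\tau$. For any other $v$, take a subsequence along which $v\in E_\tau^k$ and $x_k(\cdot,v)$ converges uniformly on $[0,\tau]$. The limit $x$ is a solution, and $\int_0^\tau g(x(t))\,dt\le\frac14$ by lower semicontinuity. Every solution $y$ with $y(0)=x_0$ then satisfies $\max|y-x|\le\frac14\max|y-x|$ on $[0,\tau]$, so $y=x$ there. Letting $\tau\to0$, we see that local uniqueness fails only for a null set of $v$.
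\end{proof}

\section{Remarks}
\begin{remark}
No derivative in $x$ was used in Propositions \ref{PrU} and~\ref{PrM}. So if $g$ is continuous and its distributional derivative $\partial_yg$ is in $L^2_{\loc}$, then for almost every $s\in\R$ all Cauchy problems for $y'=g(x,y)+s$ are uniquely solvable. Example~\ref{ExTime} shows that this does not extend to systems of two equations.
\end{remark}

\begin{remark}
Let $f\in W^{1,p}_{\loc}(\C,\C)$ be bounded and continuous, $p>2$. The superposition principle \cite[Theorem 8.2.1]{AGS} represents every weakly continuous curve of probability measures that solves
\[
\partial_t\mu+\operatorname{div}\big((f+v)\mu\big)=0
\]
by a measure on integral curves. By Corollary~\ref{CorQC}, for almost every $v$ all such solutions are determined by their initial values. By Theorem~\ref{ThF}, absolutely continuous data remain absolutely continuous.
\end{remark}

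\begin{remark}
Let $\phi$ be a continuous real function with locally finite Dirichlet energy. Theorem~\ref{ThU} shows that for almost every $\theta$ the flow lines of $e^{i(\phi+\theta)}$ never merge or branch. Viklund and Wang \cite{VW} study such flow lines in connection with the Loewner energy.
\end{remark}

\section{Examples}
\begin{example}\label{ExCantor}
\emph{There is a continuous field $f\in W^{1,1}_{\loc}(\C,\C)$, with $Df$ locally in weak $L^2$, such that $f+v$ and $e^{i\theta}f$ fail to be uniquely integrable for almost every small $v$ and $\theta$.}

Let $c$ be the Cantor staircase, extended to $\R$ by $c(\xi+1)=c(\xi)+1$. Define a continuous function $g$, and the field $f$, by
\[
g\big(x,\,\xi+|x|\,c(\xi)\big)=c(\xi),\qquad f=\tfrac15+ig .
\]
For $x\ne0$ the function $g(x,\cdot)$ is nondecreasing and $1/|x|$-Lipschitz. Since $g$ is constant on the rays $y=\xi+|x|c(\xi)$, it is locally Lipschitz off the line $x=0$, with $|\partial_xg|=|g|\,\partial_yg$. On any bounded square we have $\int\partial_yg\,dy\le C$. Hence, in that square,
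\[
|\{\partial_yg>\lambda\}|\le\int_{|x|<1/\lambda}\frac C\lambda\,dx=\frac{2C}{\lambda^2}.
\]
This proves the stated regularity.

By the Borel--Cantelli lemma, almost every $u_0\in\R$ satisfies $\dist(u_0,2^{-j}\mathbb Z)>j^{-2}2^{-j}$ for all large $j$. Call such $u_0$ \emph{typical}, and let $c(\xi_0)=u_0$. The preimage under $c$ of an open dyadic interval of length $2^{-j}$ is an open interval of length $3^{-j}$. So $\xi-\xi_0\ge3^{-j}$ implies $c(\xi)-u_0\ge j^{-2}2^{-j}$ for large $j$. Since $3^{2/3}>2$, it follows that
\begin{equation}\label{EqCantor}
\xi-\xi_0\le\big(c(\xi)-u_0\big)^{3/2}\qquad\text{for small }\xi-\xi_0\ge0 .
\end{equation}

Consider an equation $y'=m(g(x,y))$, where $m$ is smooth near a typical $u_0$ and
\[
m(u_0)=u_0,\qquad m'(u_0)>4 .
\]
The line $\ell(x)=\xi_0+u_0x$, $x\ge0$, is a solution. Put $\gamma(x)=g(x,\ell(x)+x^4)-u_0$ for small $x>0$. By the definition of $g$, we have $x^4=(\xi-\xi_0)+x\gamma$, where $\xi\ge\xi_0$ and $c(\xi)=u_0+\gamma$. Together with \eqref{EqCantor} this gives
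\[
x\gamma\le x^4\le x\gamma+\gamma^{3/2},\qquad\text{so}\qquad\gamma=(1+o(1))\,x^3 .
\]
Therefore $m(u_0+\gamma)>u_0+4x^3$; that is, $\ell(x)+x^4$ is a strict subsolution for small $x>0$. The solutions that start on its graph at $x=1/k$ stay above it. A subsequence converges, on a short interval, to a second solution through $(0,\xi_0)$.

For the field $f+a+ib$ with $|a|<\frac1{20}$ we have
\[
m(u)=\frac{u+b}{\frac15+a},\qquad u_0=-\frac b{\frac45-a},\qquad m'>4,
\]
and $u_0$ is typical for almost every $(a,b)$. For $e^{i\theta}f$ we have $m(u)=\tan(\theta+\arctan5u)$. The equation $\theta=\arctan u_0-\arctan5u_0$ defines a fixed point $u_0(\theta)$, which is a diffeomorphism near $\theta=0$, and $m'(u_0)\to5$ as $\theta\to0$. Again $u_0$ is typical for almost every small $\theta$. In both cases the point $i\xi_0$ is non-critical.
\end{example}

In the last two examples, $\omega$ is the nondecreasing continuous function that vanishes for $u\le0$, equals $u\log^2u$ for $0<u\le e^{-2}$, and is constant afterwards. Thus $\omega'\in L^p(\R)$ for all $1\le p<\infty$, while $\int_0^1du/\omega(u)<\infty$. The planar field $1+i\omega(y)$ already shows that the exceptional sets in Theorem~\ref{ThU} can be nonempty. In higher dimensions, trajectories for a whole open set of $v$ can be packed into one hypersurface. Such compression of curved Kakeya families was discovered by Bourgain \cite{Bo} in the study of oscillatory integrals.

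\begin{example}\label{ExFour}
On $\R^4=\C^2$, with the Hermitian product $\langle\cdot,\cdot\rangle$, let
\[
f(x)=ix+\omega(|x|^2-1)\,x .
\]
\emph{Then $f\in W^{1,p}_{\loc}$ for all $p<\infty$, and no translate $f+v$ with $|v|<1$ is uniquely integrable.}

Choose $\zeta\in\C^2$ with $\langle\zeta,v\rangle=0$ and $|\zeta|^2=1-|v|^2$. The circle $iv+e^{it}\zeta$ lies in the unit sphere and is a nonconstant solution of $\dot x=f(x)+v$.

Now let $x$ be a solution with $x(0)=iv+(1+\epsilon)\zeta$, $\epsilon>0$. Put
\[
u=|x|^2-1,\qquad a=\langle x-iv,v\rangle,\qquad W(t)=\int_0^t\omega(u)\,|x|^2\,dr .
\]
Then $u(0)>0$, $a(0)=0$, and
\[
\dot a=ia+\omega(u)\langle x,v\rangle,\qquad\dot u=2\re a+2\dot W .
\]
Since $\omega(u)=0$ unless $|x|>1$, the first equation gives $|a|\le W$. The second then gives $u\ge u(0)+W$ for $0\le t\le\frac12$. Hence $\dot W\ge\omega(u(0)+W)$, and
\[
\int_0^{u(t)}\frac{dr}{\omega(r)}\ge t,\qquad0\le t\le\tfrac12 .
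\]
This bound does not depend on $\epsilon$. Letting $\epsilon\to0$ along a subsequence, we obtain a solution through $iv+\zeta$ that leaves the sphere at once. For $n>4$, use the field $(f(x),0)$ on $\C^2\times\R^{n-4}$.
\end{example}

\begin{example}\label{ExTime}
\emph{The time-dependent planar system
\[
\dot z=2iz+ie^{it}\omega\big(\im(e^{-it}z)\big)+v
\]
has two solutions with the same initial value, for every $v\in\C$.}

The substitution $z=e^{it}\big(\zeta-\im(ve^{-it})\big)$ turns it into $\dot\zeta=i\zeta+i\omega(\im\zeta)$, which has the solution $\zeta\equiv0$. If $\zeta(0)=i\epsilon$ with $\epsilon>0$, then $u=\im\zeta$ satisfies
\[
u(t)=\epsilon\cos t+\int_0^t\cos(t-r)\,\omega(u(r))\,dr\ge\frac12\Big(\epsilon+\int_0^t\omega(u(r))\,dr\Big)
\]
for $0\le t\le1$. Hence $\int_0^{u(t)}dr/\omega(r)\ge t/2$. Letting $\epsilon\to0$ along a subsequence produces a second solution with $\zeta(0)=0$.
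\end{example}

\end{document}
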